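\documentclass[11pt]{article}
\usepackage[a4paper, margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\sc\Large A four-point proof of the metric version of Poincar\'e's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lemmens proved that a sup-metric product of $p$ unbounded proper geodesic spaces does not embed isometrically into a product of $q<p$ proper geodesic spaces whose horofunctions are Busemann points at mutually infinite detour distance. We derive this theorem directly from the definitions, using only the pigeonhole principle and the Arzel\`a--Ascoli theorem. The horofunction boundary of the product plays no role, and neither does invariance of domain.

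The same pigeonhole lemma shows that, for the Kobayashi distance, a product of $p$ bounded convex domains does not embed isometrically into a product of $q<p$ bounded strictly convex domains. No smoothness of the boundaries is required.
\end{abstract}

{\small {\bf Keywords:} Sup-metric, isometric embeddings, horofunctions, detour distance, Kobayashi distance, strictly convex domains}

{\small {\bf Subject Classification:} Primary 32F45; Secondary 51F99}

\section{Introduction}
By a classical theorem of Poincar\'e, the polydisc and the Euclidean ball are not biholomorphic in dimension two or more. Lemmens \cite{Le} gave a metric explanation for this: under suitable conditions, a map between product domains that preserves the Kobayashi distance cannot lower the number of factors. This paper gives short proofs of his two theorems to that effect. The one about domains comes out in the following stronger form.

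\begin{theorem}\label{thm:domains}
Let $X_1,\ldots,X_p$ be bounded convex domains and $Y_1,\ldots,Y_q$ bounded strictly convex domains, each in a complex Euclidean space of positive dimension. If $\prod_{i=1}^p X_i$ embeds isometrically into $\prod_{j=1}^q Y_j$ for the Kobayashi distances, then $p\leq q$.
\end{theorem}

In \cite[Theorem 1.1]{Le} the $Y_j$ are strongly convex with $C^3$-boundary, and that paper ends with the suggestion that strict convexity and a $C^1$-boundary should be enough. It also records an argument of Zimmer for strictly convex targets when $q=1$.

The Kobayashi distance of a product of domains is the maximum of the Kobayashi distances of the factors \cite[Theorem 3.1.9]{Ko}. Accordingly, every product of metric spaces $(M_i,d_i)$ will carry the {\em sup-metric}
\[
d_\infty(x,y):=\max_i d_i(x_i,y_i).
\]
Our principal aim is a simple proof of the main result of \cite{Le}, which is set in this generality. The terms it involves are defined in Section \ref{sec:metric}.

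\begin{theorem}[{Lemmens \cite[Theorem 1.2]{Le}}]\label{thm:main}
Let $M_1,\ldots,M_p$ and $N_1,\ldots,N_q$ be proper geodesic metric spaces. Assume that every $M_i$ contains an almost geodesic sequence, and that in every $N_j$ all horofunctions are Busemann points and distinct Busemann points are at infinite detour distance. If $\prod_{i=1}^p M_i$ embeds isometrically into $\prod_{j=1}^q N_j$, then $p\leq q$.
\end{theorem}

The proof in \cite{Le} describes the horofunctions of a product, constructs almost geodesics converging to them, identifies the parts of the boundary of the target with normed spaces, extends the embedding to the Busemann points, and then applies Brouwer's invariance of domain. Lemmens and Walsh \cite{LW} likewise use the parts of the boundary to prove a rank inequality for bounded symmetric domains.

None of these steps is needed here. If $p>q$, the pigeonhole principle shows that a single factor $N_j$ contains arbitrarily long quadrilaterals with a fixed short side, whose sides have lengths $1,n,1,n$ and whose diagonals both have length $n+1$. As $n\to\infty$, the two far vertices produce distinct horofunctions with bounded difference, which the hypothesis on $N_j$ forbids.

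Applying the pigeonhole principle to the coordinates that realise given distances is a known device. It is how combinatorial dimension and higher-rank hyperbolicity are controlled in products, see Dress \cite[(5.15)]{Dr} and J{\o}rgensen and Lang \cite[Proposition 2.4]{JL}. The closest precedent is due to Malone \cite[Section 3]{Ma}, who used the pairs of opposite vertices $\pm e_i$ of a cross-polytope to show that surjective isometries between products of locally uniquely geodesic spaces preserve the number of factors. Our proof of Theorem \ref{thm:domains} is in essence his count, combined with the known strict convexity of Kobayashi balls. The spaces $N_j$ in Theorem \ref{thm:main}, however, need be neither locally uniquely geodesic nor Gromov hyperbolic. What we add to handle them is to send one vertex of each pair to infinity in the direction $(1,\ldots,1)$, so that the moving vertices stay a bounded distance apart.

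\section{Horofunctions and embeddings of product spaces}\label{sec:metric}
We use the definitions of \cite{Le}. A metric space $(M,d)$ is {\em proper} if its closed balls are compact. A {\em geodesic} is an isometric embedding of a real interval into $M$, called a {\em geodesic ray} when the interval is $[0,\infty)$, and $M$ is {\em geodesic} if any two points are joined by a geodesic. Choose a basepoint $b\in M$ and put
\[
h_y(x):=d(x,y)-d(b,y)\qquad (x,y\in M).
\]
A {\em horofunction} is a function that lies in the closure of $\{h_y\colon y\in M\}$ for the topology of pointwise convergence, but not in this set itself. The first lemma is standard.

\begin{lemma}\label{lem:ray}
Let $(M,d)$ be proper and geodesic, and let $(y^n)$ be a sequence in $M$ with $d(b,y^n)\to\infty$. Then $M$ contains a geodesic ray, and a subsequence of $(h_{y^n})$ converges to a horofunction.
\end{lemma}
\begin{proof}
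Let $\gamma_n\colon[0,\infty)\to M$ follow a geodesic from $b$ to $y^n$ and then stay at $y^n$. The maps $\gamma_n$ and $h_{y^n}$ are $1$-Lipschitz, with $\gamma_n(0)=b$ and $h_{y^n}(b)=0$. By the Arzel\`a--Ascoli theorem, along a subsequence they converge locally uniformly to a geodesic ray $\gamma$ and a function $h$. Since $h_{y^n}(\gamma_n(t))=-t$ for $t\leq d(b,y^n)$, we have $h(\gamma(t))=-t$ for all $t\geq 0$. Every $h_y$ is bounded below, so $h$ is a horofunction.
\end{proof}

The next lemma is the heart of both theorems.

\begin{lemma}\label{lem:four}
Let $M_1,\ldots,M_p$ be metric spaces that contain geodesic rays, and suppose that $\prod_{i=1}^p M_i$ embeds isometrically into a product of metric spaces $(N_1,\rho_1),\ldots,(N_q,\rho_q)$, where $q<p$. Then one of these factors, $(N,\rho)$ say, contains points $u,v$ and, for infinitely many integers $n\geq 1$, points $u^n,v^n$ such that
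\begin{equation}\label{eq:four}
\begin{gathered}
\rho(u,u^n)=\rho(v,v^n)=n+1,\\
\rho(u,v^n),\ \rho(v,u^n)\leq n,\qquad \rho(u,v),\ \rho(u^n,v^n)\leq 1.
\end{gathered}
\end{equation}
\end{lemma}
\begin{proof}
Restricting the embedding to a product of rays gives an isometric embedding $(\varphi_1,\ldots,\varphi_q)$ of $([0,\infty)^p,d_\infty)$ into $\prod_j N_j$. Let $e_1,\ldots,e_p$ be the standard basis of $\mathbb{R}^p$, write $\mathbf{1}=(1,\ldots,1)$, and for $n\geq 1$ consider the points
\[
x_i:=\mathbf{1}-e_i,\qquad y^n_i:=n\mathbf{1}+e_i\qquad (i=1,\ldots,p)
\]
of $[0,\infty)^p$. For $i\neq l$ they satisfy
\[
d_\infty(x_i,y^n_i)=n+1,\qquad d_\infty(x_i,y^n_l)=n,\qquad d_\infty(x_i,x_l)=d_\infty(y^n_i,y^n_l)=1.
\]
Each of the $p$ distances $d_\infty(x_i,y^n_i)$ is realised in one of the $q$ factors. As $p>q$, for every $n$ there are $i\neq l$ and $j$ with
\[
\rho_j(\varphi_j(x_i),\varphi_j(y^n_i))=\rho_j(\varphi_j(x_l),\varphi_j(y^n_l))=n+1.
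\]
Some triple $(i,l,j)$ occurs for infinitely many $n$. Take $N=N_j$, and let $u,v,u^n,v^n$ be the images of $x_i,x_l,y^n_i,y^n_l$ under $\varphi_j$. The inequalities in (\ref{eq:four}) hold because $\varphi_j$ is $1$-Lipschitz.
\end{proof}

\subsection{Busemann points and the detour distance}
A sequence $(z^n)$ in a proper geodesic space $(M,d)$ is {\em almost geodesic} if $d(z^n,z^0)\to\infty$ and, given $\varepsilon>0$, we have
\begin{equation}\label{eq:almost}
d(z^m,z^n)+d(z^n,z^0)-d(z^m,z^0)<\varepsilon
\end{equation}
whenever $m\geq n$ and $n$ is large enough. A horofunction that is the limit of $(h_{z^n})$ for such a sequence is a {\em Busemann point}. The {\em detour distance} between Busemann points $g$ and $h$ is $\delta(g,h):=H(g,h)+H(h,g)$, where
\[
H(g,h):=\inf\Big\{\liminf_{n\to\infty}\,\big(d(b,z^n)+h(z^n)\big)\colon (z^n)\mbox{ in $M$ with }h_{z^n}\to g\Big\}.
\]
We need just one simple property of $\delta$.

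\begin{lemma}\label{lem:detour}
If $g$ and $h$ are Busemann points with $|g-h|\leq C$ for some constant $C$, then $\delta(g,h)<\infty$.
\end{lemma}
\begin{proof}
Take an almost geodesic sequence $(z^n)$ with $h_{z^n}\to g$. Letting $m\to\infty$ in (\ref{eq:almost}) with $\varepsilon=1$ gives $d(z^0,z^n)+g(z^n)\leq g(z^0)+1$ for all large $n$. For these $n$,
\[
d(b,z^n)+h(z^n)\leq d(b,z^0)+g(z^0)+1+C.
\]
Hence $H(g,h)<\infty$, and by symmetry $H(h,g)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $p>q$. Each $M_i$ is unbounded, so it contains a geodesic ray by Lemma \ref{lem:ray}. Let $(N,\rho)$ and $u,v,u^n,v^n$ be as in Lemma \ref{lem:four}. By Lemma \ref{lem:ray} again, along a subsequence $h_{u^n}\to g$ and $h_{v^n}\to h$, where $g$ and $h$ are horofunctions of $N$, and hence Busemann points. They are distinct, since (\ref{eq:four}) gives
\[
g(u)-g(v)\geq 1\qquad\mbox{and}\qquad h(u)-h(v)\leq -1.
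\]
On the other hand, $|h_{u^n}-h_{v^n}|\leq 2\rho(u^n,v^n)\leq 2$, so $|g-h|\leq 2$. By Lemma \ref{lem:detour}, $\delta(g,h)<\infty$, contrary to the assumption on $N$.
\end{proof}

\section{Products of convex domains}
Write $k_D$ for the Kobayashi distance of a bounded domain $D\subset\mathbb{C}^m$. On the unit disc $\Delta$ it is the hyperbolic distance, and holomorphic maps do not increase it. Apart from these facts and the product formula, we use only Lempert's theorem \cite{Lem}, in the following form (see \cite[Section 2.6]{Ab} or \cite[Section 4.8]{Ko}).
\begin{quote}
If $D$ is a bounded convex domain and $z\neq w$ are points of $D$, then there are holomorphic maps $f\colon\Delta\to D$ and $G\colon D\to\Delta$ and a number $s\in(0,1)$ such that $G\circ f=\mathrm{id}_\Delta$, $f(0)=z$ and $f(s)=w$.
\end{quote}
Such an $f$ embeds $(\Delta,k_\Delta)$ isometrically into $(D,k_D)$. Thus $s$ is determined by $k_\Delta(0,s)=k_D(z,w)$, and $(D,k_D)$ is a geodesic space that contains geodesic rays.

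A convex domain $D$ is {\em strictly convex} if it contains the Euclidean midpoint of any two distinct points of $\overline{D}$. Strongly convex domains have this property. It is known that the Kobayashi balls of a bounded strictly convex domain are strictly convex, see \cite{BK,Vi}, and \cite{NZ} for recent related results. We include a proof, together with the consequence that we need.

\begin{lemma}\label{lem:unique}
If $D$ is a bounded strictly convex domain, then any two points of $(D,k_D)$ are joined by a unique geodesic.
\end{lemma}
\begin{proof}
Let $w_1\neq w_2$ be points of $D$ and put $c=(w_1+w_2)/2$. We claim that, for $z\in D$,
\begin{equation}\label{eq:strict}
k_D(z,w_1)=k_D(z,w_2)=r\quad\mbox{implies}\quad k_D(z,c)<r.
\end{equation}
Lempert's theorem provides holomorphic maps $f_1,f_2\colon\Delta\to D$ with $f_i(0)=z$ and $f_i(s)=w_i$, where $k_\Delta(0,s)=r$. The map $F=(f_1+f_2)/2\colon\Delta\to D$ sends $0$ to $z$ and $s$ to $c$, so $k_D(z,c)\leq r$.

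Suppose that equality holds. Then Lempert's theorem gives a holomorphic map $G\colon D\to\Delta$ with $G(z)=0$ and $G(c)=s$, and $G\circ F=\mathrm{id}_\Delta$ by the Schwarz lemma. By the maximum principle there are $\zeta_n\in\Delta$ with $|\zeta_n|\to 1$ and $\|f_1(\zeta_n)-f_2(\zeta_n)\|\geq\|w_1-w_2\|$. Along a subsequence, $f_1(\zeta_n)$ and $f_2(\zeta_n)$ converge to distinct points of $\overline{D}$, whose midpoint $a$ lies in $D$. But then $\zeta_n=G(F(\zeta_n))\to G(a)\in\Delta$, which is absurd. This proves (\ref{eq:strict}).

Now let $\gamma_1,\gamma_2\colon[0,L]\to D$ be geodesics from $z$ to $z'$. If $\gamma_1(t)\neq\gamma_2(t)$ for some $t$, then by (\ref{eq:strict}) the Euclidean midpoint $c$ of these two points satisfies $k_D(z,c)<t$ and $k_D(z',c)<L-t$. This is impossible, as $k_D(z,z')=L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:domains}]
Suppose that $p>q$. The $X_i$ contain geodesic rays, so by the product formula and Lemma \ref{lem:four} some $Y_j$ contains points $u,v,u^n,v^n$ that satisfy (\ref{eq:four}) for $\rho=k_{Y_j}$ and some $n\geq 1$. Consider the two broken geodesics from $u$ to $u^n$, one through $v$ and one through $v^n$. Both have length at most $n+1=\rho(u,u^n)$. So the inequalities in (\ref{eq:four}) are equalities and both paths are geodesics. By Lemma \ref{lem:unique} they are the same geodesic $\gamma$. Thus $v=\gamma(1)$ and $v^n=\gamma(n)$, and hence $\rho(v,v^n)=n-1$, which contradicts (\ref{eq:four}).
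\end{proof}

\begin{remark}
Convexity of the $Y_j$ alone is not enough in Theorem \ref{thm:domains}, as the example $X_1=X_2=\Delta$, $Y_1=\Delta^2$ shows. Note also that the proof makes no use of the horofunctions of the $Y_j$. In particular, it does not decide which strictly convex domains satisfy the hypothesis imposed on the $N_j$ in Theorem \ref{thm:main}.
\end{remark}

\end{document}
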